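\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sx}{\mathsf x}
\newcommand{\tu}{\tilde u}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bu}{\mathbf u}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{On the Average Mutual Information of MIMO Correlated Rician Channels:\\ Exponential Accuracy and Uniformity in the Noise Level}
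\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average mutual information of a bi-correlated Rician channel with $n$ transmit antennas is known to be within $O(1/n)$ of its large system approximant, if the noise level is fixed and all the matrices of the model are bounded. We replace this estimate by two non-asymptotic ones, with absolute constants, which depend on the channel only through two explicit effective dimensions $\Lambda\le M$. First, $p-1$ explicit corrections reduce the error to $(Cp/\Lambda)^{2p-1}$. This is optimal for every $p$, up to the value of $C$. It gives an accuracy $e^{-cn}$ under the usual assumptions, and the assumptions on the line of sight component and on the antenna ratio can be dropped. Second, one correction of a different kind reduces the error to $C/M$, which is also optimal. For a large class of channels this gives an accuracy $O(1/n)$ uniformly in the noise level and in the input covariance matrix.
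\end{abstract}

\section{Introduction}

The ergodic capacity of a coherent MIMO channel is the maximum, over the input covariance matrices $Q$, of the average mutual information $I(Q)$ \cite{Tel}. For correlated Rician channels $I(Q)$ is hard to handle, and it is usually replaced by the large system approximant $\overline I(Q)$ of \cite{HLN}. Dumont, Loubaton and Lasaulce \cite[Theorem 1]{DLL} stated that
\begin{equation}\label{old}
I(Q)=\overline I(Q)+O(1/n).
\end{equation}
Here the numbers of antennas grow at the same rate, the noise level is fixed, and the line of sight matrix, the two correlation matrices and $Q$ are bounded in norm. A proof appeared in \cite{DHLLN}.

Finer results exist in special cases. For Rayleigh channels, the term of order $1/n$ was computed by the replica method in \cite{MS}. For i.i.d.\ Rayleigh channels, corrections were derived from Painlev\'e equations in \cite{CM,LMC}; in the square case they blow up as the noise vanishes. Expansions to all orders are known for smooth functions of polynomials in Gaussian matrices \cite{Par,CGV}. The mere existence of an expansion under the assumptions of (\ref{old}) is therefore to be expected. However, the constants in these results grow with the norms of the deterministic matrices and with high derivatives of the test function, hence with the signal to noise ratio. The recent work \cite{ZTZXS} goes in another direction and gives first order rates for non-separable Rayleigh channels.

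In this paper we obtain an expansion of $I(Q)$ whose remainder is optimal simultaneously in the order and in the effective dimension. We then treat the very high signal to noise ratios at which $I-\overline I$ no longer tends to zero, and we determine this difference up to an error of optimal order.

The proofs use three known tools. The first is the supersymmetric representation of a ratio of determinants. Our formula (\ref{ratio}) is a correlated version of the one obtained by M.\ and T.\ Shcherbina \cite{SS} for square uncorrelated matrices (see also \cite{CES}). The second is the method of characteristics, in which the fading is removed gradually while the deterministic resolvent stays fixed. The third is the expansion of Gaussian moments over maps \cite{Zv}, with the reduction to vertices of degree at least three used in \cite{CMS}. The main work is a saddle point analysis which is uniform over all channels.

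Section \ref{model} introduces the model and the effective dimensions, and Section \ref{results} states the results. Section \ref{rep} expresses the error as an integral, Section \ref{est} estimates the integrand, and Section \ref{proofs} completes the proofs. Optimality is shown in Section \ref{iid}.

\section{Presentation of the model and of the effective dimensions}\label{model}

The $N\times n$ channel matrix is $\Sigma=A+n^{-1/2}R^{1/2}XT^{1/2}$. The matrices $A$, $R\ge0$ and $T\ge0$ are deterministic, and $X$ has independent circular Gaussian entries with $\E|X_{ij}|^2=1$. For $Q\ge0$ and $\sigma>0$,
\[
I=I(Q)=\E\log\det(1+\sigma^{-2}\Sigma Q\Sigma^*).
\]
No normalization is imposed. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_p$ for the Schatten norms, and $\re W=(W+W^*)/2$. The letters $C,c$ denote positive absolute constants which may change from line to line.

Put $A_Q=AQ^{1/2}$ and $T_Q=Q^{1/2}TQ^{1/2}$. We suppose that $R\neq0$ and $T_Q\ne0$. Otherwise nothing is random, $I=\overline I$, and all corrections are taken to be zero. Let
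\[
K=\begin{pmatrix}1+\tilde\delta R& A_Q/\sigma\\-A_Q^*/\sigma&1+\delta T_Q\end{pmatrix}.
\]
The canonical equations of \cite{DLL} read
\[
n\sigma^2\delta=\Tr R(K^{-1})_{11},\qquad n\sigma^2\tilde\delta=\Tr T_Q(K^{-1})_{22}.
\]
They have a unique positive solution \cite{HLN,DHLLN}, and the approximant is $\overline I=\log\det K-n\sigma^2\delta\tilde\delta$. We set
\[
r_1=\tilde\delta+\|R\|^{-1},\quad r_2=\delta+\|T_Q\|^{-1},\quad D=\operatorname{diag}(r_1R,r_2T_Q),\quad W=D^{1/2}K^{-1}D^{1/2},\quad \mu=n\sigma^2r_1r_2 .
\]
Let $E_1,E_2$ be the projections on the two blocks, let $J=E_1-E_2$, and put
\[
t_{i_1\dots i_d}=\Tr(WE_{i_1}\cdots WE_{i_d}),\qquad \nu_i=\mu-t_i .
\]

\begin{defi}
A pair $(W,\mu)$ is admissible if $W^*=JWJ$, $\re W\ge W^*W$ and $\nu_1,\nu_2>0$. Its effective dimensions are
\[
\Lambda=2\mu-\Tr WW^*,\qquad M=2\mu+\Tr W^2 .
\]
\end{defi}

The pair of a channel is admissible, because $\re K\ge D$, $\nu_1=n\sigma^2r_1/\|T_Q\|$ and $\nu_2=n\sigma^2r_2/\|R\|$. For every admissible pair, $\|W\|\le1$, $\re W\ge WW^*$, and $\re W$ is the block diagonal part of $W$. Moreover
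\begin{equation}\label{LM}
\Lambda=\nu_1+\nu_2+\Tr(\re W-WW^*)>0,\qquad M=\Lambda+2\|\re W\|_2^2 .
\end{equation}

\section{Asymptotic behaviour of the approximation error}\label{results}

\subsection{The expansion to all orders}

Let
\[
\sH=\begin{pmatrix}t_{11}&\mu+t_{12}\\ \mu+t_{12}&t_{22}\end{pmatrix},\qquad \sC=\sH^{-1}.
\]
The inverse exists since $t_{11},t_{22}\geq0$ and $2\sH_{12}-t_{11}-t_{22}=\Lambda>0$. Consider the finitely many maps $\mathfrak m$ on the oriented surface of genus $g\geq1$ which have one face and only vertices of degree at least $3$. Let $e$ be the number of edges, colour each half-edge by $1$ or $2$, and define
\[
I_g=\sum_{\mathfrak m}\frac{(-1)^{e+1}}{|\operatorname{Aut}\mathfrak m|}\sum_{\text{colourings}}\ \prod_{\text{edges}}\sC_{ij}\prod_{\text{vertices}}t_{i_1\dots i_d},
\]
where the colours around a vertex are read in cyclic order. For instance, summing over all indices,
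\begin{equation}\label{I1}
I_1=\frac16\sum\sC_{ii'}\sC_{jj'}\sC_{kk'}\,t_{ijk}\,t_{i'j'k'}-\frac14\sum\sC_{ik}\sC_{jl}\,t_{ijkl}.
\end{equation}

\begin{theo}\label{T1}
There is an absolute constant $C$ such that, whenever $\Lambda\ge C$,
\[
\Big|I-\overline I-\sum_{g=1}^{p-1}I_g\Big|\le\Big(\frac{Cp}{\Lambda}\Big)^{2p-1}\qquad\text{for every }p\ge1 .
\]
\end{theo}

The case $p=1$ is $|I-\overline I|\le C/\Lambda$. Taking $p$ to be a small multiple of $\Lambda$ gives an error $Ce^{-c\Lambda}$.

\subsection{The high signal to noise ratio regime}

When $\sigma\to0$, $\Lambda$ may stay bounded while $M$ is large. For this regime, let
\[
\psi(u)=\log\det\big(1+W(e^{uJ}-1)\big)+\nu_1(e^u-1)+\nu_2(e^{-u}-1).
\]
Lemma \ref{ang} below shows that $e^{\psi(u)}=\E e^{uL}$, where $L$ is an integer random variable with mean $0$ and variance $\Lambda$. We define
\[
\cB=\frac12-\int_\RR e^{-\psi(u)}\,\E\big[|L|e^{uL}\mathbf 1_{uL<0}\big]\,du .
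\]

\begin{theo}\label{T2}
There is an absolute constant $C$ such that, whenever $M\ge C$,
\[
|I-\overline I-\cB|\le C/M .
\]
Moreover, whenever $C\le\Lambda\le M/C$,
\[
\frac1{17\Lambda}\le I-\overline I\le\frac1{7\Lambda}.
\]
\end{theo}

In the latter range, $1/\Lambda$ is thus the exact order of the error for each individual channel.

\subsection{Size of the effective dimensions}

\begin{prop}\label{size}
Let $\mathrm{snr}=\E\Tr(\Sigma Q\Sigma^*)/(N\sigma^2)$. Then
\[
\text{\rm(i) }\Lambda\ge\frac{2n\sigma^2}{\|R\|\|T_Q\|},\qquad
\text{\rm(ii) }\Lambda\ge\frac{(\Tr R)^2}{\|R\|^2N(1+\mathrm{snr})},\qquad
\text{\rm(iii) }M\ge2\Big(\frac{\Tr R^2}{\|R\|^2}-\operatorname{rank}A\Big).
\]
{\rm(iv)} If $R,T>0$ and $AT^{-1}A^*\le(1-\epsilon)\frac NnR$ with $\epsilon>0$, then $M\ge2\epsilon^2N/\kappa^2$, where $\kappa=\|R\|\|R^{-1}\|$.
\end{prop}

\pf Item (i) follows from $\Lambda\ge\nu_1+\nu_2$. Let $F=1+\tilde\delta R+\sigma^{-2}A_Q(1+\delta T_Q)^{-1}A_Q^*$, so that $W_{11}=r_1R^{1/2}F^{-1}R^{1/2}$.

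We have $\Lambda\ge\nu_2\ge\Tr(RF^{-1})/\|R\|$ and $(\Tr R)^2\le\|R\|\Tr F\,\Tr(RF^{-1})$. Also $\Tr F\le N(1+\mathrm{snr})$, because $n\sigma^2\tilde\delta\le\Tr T_Q$. This gives (ii).

The matrix $W_{11}$ differs from $r_1R(1+\tilde\delta R)^{-1}\ge R/\|R\|$ by a matrix of rank at most $\operatorname{rank}A$. Interlacing and $M\ge2\Tr W_{11}^2$ give (iii).

In case (iv), $1+\delta T_Q\ge r_2T_Q$ implies $W_{11}\ge(\kappa+(1-\epsilon)N/\mu)^{-1}$. Then $\mu>t_1$ forces $N/\mu<\kappa/\epsilon$, so that $W_{11}\ge\epsilon/\kappa$. \eop

The estimate (\ref{old}) is therefore improved in three ways.
\begin{itemize}
\item If $\|R\|\|T_Q\|/\sigma^2$ is bounded, the remainder in Theorem \ref{T1} is $O(n^{1-2p})$ for fixed $p$, and exponentially small in $n$ for a suitable $p$. No condition on $A$ or $N$ is needed.
\item Suppose that $\|A\|,\|R\|,\|T\|$ and $1/\sigma$ are bounded, and that $\Tr R\asymp N\asymp n$. The same accuracy then holds uniformly over all $Q$ with $\Tr Q=n$, whatever their norm. It therefore also holds for the ergodic capacity.
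\item If the lower bound in (iii) or (iv) is of order $n$, then $I=\overline I+\cB+O(1/n)$ uniformly over all $\sigma>0$ and all $Q$. For well conditioned $R$ and $N\asymp n$, this covers every line of sight matrix of bounded rank, with any Rice factor and any $T$.
\end{itemize}

\section{An integral representation of the error}\label{rep}

We identify $z=(z_1,z_2)$ with the matrix $z_1E_1+z_2E_2$. For an admissible pair, put
\[
\cX=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad x(\mu)=\Big(1-\frac{t_2}\mu,\,1-\frac{t_1}\mu\Big),
\]
\[
\cE(\mu)=\E\log\det\big(1+W(x(\mu)-1+\mu^{-1/2}\cX)\big)+\frac{t_1t_2}\mu .
\]
For a channel, $K+D^{1/2}(x(\mu)-1+\mu^{-1/2}\cX)D^{1/2}$ has identity diagonal blocks, and its upper right block has the law of $\Sigma Q^{1/2}/\sigma$. Since $t_1t_2/\mu=n\sigma^2\delta\tilde\delta$, we get $I-\overline I=\cE(\mu)$.

We prove both theorems for $\cE$ and for all admissible pairs. The matrix $W$ stays fixed, and primes on $\cE$, $I_g$ and $\cB$ denote derivatives in $\mu$. Replacing $\mu$ by $\mu+\tau$ adds $2\tau$ to $\Lambda$ and to $M$, and adds $2\tau(\cosh u-1)$ to $\psi$.

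If $W$ is invertible, we write
\[
W=(B+1)^{-1},\qquad B^*=JBJ,\qquad S=\re B\ge0 .
\]
The matrix $S$ is block diagonal. Since $\re(B+x(\mu)+\mu^{-1/2}\cX)\ge x(\mu)>0$, the matrix in the definition of $\cE$ and its inverse are bounded by a multiple of $1+\|X\|$, locally uniformly in $(W,\mu)$. Any admissible $W$ is the limit of the invertible admissible matrices $(1-\epsilon)W+\epsilon$. By dominated convergence, $\cE$ and $\cB$ pass to this limit, and so do $I_g$, $\Lambda$ and $M$. We may thus assume that $W$ is invertible.

\begin{prop}\label{wick}
$\cE$ is a $C^\infty$ function of $\mu^{-1/2}$ near $0$. Its Taylor series is obtained by expanding $\sum_{g\ge1}I_g$ in powers of $1/\mu$. Each $I_g$ is rational in $\mu$ and is $O(\mu^{-2g})$ for fixed $W$.
\end{prop}

\pf Smoothness follows from the bound on the inverse. Expand the logarithm into traces of words; a word of length $m$ has coefficient $(-1)^{m-1}/m$. We have $\E\cX_{pq}\cX_{rs}=-\delta_{ps}\delta_{qr}$ if $p$ and $q$ are in different blocks, and $\cX_{pq}=0$ otherwise. By Wick's formula, the words in $\cX$ alone give the sum over all one-face maps. The weights are those of $I_g$, with $\sC$ replaced by $\sC^0=\mu^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

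The other letter is $x(\mu)-1=\E[\cX W\cX]/\mu$. We represent it by a marked leaf. It shortens the word by one, so it carries an extra factor $-1$. A word is recovered from a marked map by choosing one of the $m$ corners which are not at marked leaves, so the weight is again $1/|\operatorname{Aut}|$. The only marked map not obtained in this way is the single edge with both ends marked. Its weight is the term $t_1t_2/\mu$ of $\cE$. Summing over the markings therefore cancels all maps with a leaf, and in particular all maps of genus $0$.

Finally, summing over chains of vertices of degree $2$ replaces $\sC^0$ by $\sC^0-\sC^0(t_{ij})\sC^0+\dots=\sC$. A one-face map of genus $g$ has at least $2g$ edges. \eop

Let $P(z)=\det(B+z)$ and $G(z)=(B+z)^{-1}$. For two points $z,w$, put $\xi=z-1$, $\eta=w-1$ and
\begin{align*}
V(z)&=\log\frac{P(z)}{P(1)}-t_1\xi_1-t_2\xi_2-\mu\xi_1\xi_2,& \Phi&=V(z)-V(w),\\
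\sH_{ij}(z,w)&=\Tr\big(E_iG(z)E_jG(w)\big)+\mu\mathbf 1_{i\ne j},& a&=2\xi_1\eta_2\sH_{12}-\xi_1^2\sH_{11}-\eta_2^2\sH_{22}.
\end{align*}
In the amplitude $a$, the $\sH_{ij}$ are evaluated at $(z,w)$. The function $V$ and its gradient vanish at $z=1$, and its Hessian there is $-\sH=-\sH(1,1)$.

We use the coordinates
\[
z=\rho(e^u,e^{-u}),\quad w=\trho(e^{\tu},e^{-\tu}),\qquad \rho=\sqrt{1+\zeta},\quad\trho=\sqrt{1+\tz}.
\]
Let $\cW$ be the wedge formed by the two rays $\arg\tz=\pm2\pi/3$, oriented upwards. On $\cW$, $\trho$ stays in the convex set $\mathcal S=\{|\arg\trho|\le\pi/3,\ \re\trho\ge1/3\}$. With $u=i\theta$, we write
\[
\langle F\rangle=\frac1{4\pi^2i}\int_{-\pi}^\pi d\theta\int_\RR d\tu\int_{-1}^\infty d\zeta\int_\cW d\tz\ F .
\]

\begin{prop}\label{integral}
For every admissible pair with $W$ invertible, $\cE''(\mu)=\langle ae^\Phi\rangle$.
\end{prop}

\pf Each integrand below is a polynomial times a Gaussian in $(z_1,z_2)=(z_1,\bar z_1)$. It decays exponentially in $\tz$ and doubly exponentially in $\tu$. The measure is a constant multiple of $dz_1dz_2\,dw_1dw_2$. These facts justify the exchanges of integrals, the differentiations and the integrations by parts.

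\emph{Step 1: a ratio of determinants.} For $x,y\in(0,\infty)^2$, let
\[
\mathcal U(x,y)=\E\frac{\det(B+x+\mu^{-1/2}\cX)}{\det(B+y+\mu^{-1/2}\cX)} .
\]
Write the numerator as a Gaussian integral over a Grassmann vector $\chi$, and the inverse of the denominator as a Gaussian integral over a complex vector $\phi$. Put $\phi_i=E_i\phi$ and $\chi_i=E_i\chi$. The average over $X$ produces the exponential of
\[
\mu^{-1}\big[-|\phi_1|^2|\phi_2|^2+(\bar\chi_1\chi_1)(\bar\chi_2\chi_2)-\bar\chi(\phi_1\phi_2^*+\phi_2\phi_1^*)\chi\big].
\]
Integrating over $\chi$ gives
\[
\mathcal U=\int\frac{d\phi}{\pi^{N+n}}\,e^{-\phi^*(B+y)\phi-|\phi_1|^2|\phi_2|^2/\mu}\ e^{\partial_{x_1}\partial_{x_2}/\mu}\det\Big(B+x+\frac{\phi_1\phi_2^*+\phi_2\phi_1^*}\mu\Big).
\]
For a polynomial $f$ and for $s_1,s_2\ge0$, we have
\begin{align*}
e^{\partial_{x_1}\partial_{x_2}/\mu}f(x)&=\frac\mu{2\pi}\iint e^{-\mu(z_1-x_1)(z_2-x_2)}f(z)\,d\zeta\,d\theta,\\
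e^{-y_1s_1-y_2s_2-s_1s_2/\mu}&=\frac\mu{2\pi i}\iint e^{\mu(w_1-y_1)(w_2-y_2)-w_1s_1-w_2s_2}\,d\tz\,d\tu .
\end{align*}
The first identity is the Gaussian integral when $x_2=\bar x_1$, and both of its sides are entire in $x$. For the second, use the inverse Laplace transform
\[
\frac1{2\pi i}\int_\cW e^{\mu\trho^2-k\trho}\,d\tz=\frac{k\,e^{-k^2/(4\mu)}}{2\sqrt\pi\,\mu^{3/2}}.
\]
After a translation of $\tu$ we have $k=2\sqrt{(s_1+\mu y_2)(s_2+\mu y_1)}\cosh\tu$, and the remaining integral is Gaussian in $\sinh\tu$.

We insert both identities. With $g_{ij}=\phi_i^*G(z)\phi_j$, the determinant at $z$ equals $\mu^{-2}P(z)[(\mu+g_{12})(\mu+g_{21})-g_{11}g_{22}]$. The integral over $\phi$ is now Gaussian, and Wick's formula yields
\begin{equation}\label{ratio}
\mathcal U(x,y)=\Big\langle e^{-\mu(z_1-x_1)(z_2-x_2)+\mu(w_1-y_1)(w_2-y_2)}\frac{P(z)}{P(w)}\,\mathcal D\Big\rangle .
\end{equation}
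Here, in terms of the blocks of $G=G(z)$ and $\tilde G=G(w)$,
\[
\mathcal D=\sH_{12}\sH_{21}-\sH_{11}\sH_{22}+\mathcal T,\qquad
\mathcal T=\Tr(G_{12}\tilde G_{22}G_{21}\tilde G_{11})-\Tr(G_{11}\tilde G_{12}G_{22}\tilde G_{21}).
\]

\emph{Step 2: the first derivative.} Let $f_i=\Tr E_i(B+x(\mu)+\mu^{-1/2}\cX)^{-1}$. The Laplacian $\sum\partial\bar\partial$ of the log-determinant, in the entries of $\mu^{-1/2}X$, is $f_1f_2$. The heat equation thus gives $-\mu^2\cE'=\E(f_1-t_1)(f_2-t_2)$. This is the value of $(\partial_{x_2}-t_2)(-\partial_{y_1}-t_1)\,\mathcal U$ at $x=y=x(\mu)$. By (\ref{ratio}),
\begin{equation}\label{first}
-\cE'=\langle\xi_1\eta_2\mathcal De^\Phi\rangle .
\end{equation}

\emph{Step 3: the second derivative.} Let $d=z-w$ and $\nabla_i=\partial_{z_i}+\partial_{w_i}$. The resolvent identity $\tilde G-G=Gd\tilde G=\tilde GdG$ gives $\sH_{12}=\sH_{21}$ and $\nabla_i\Phi=-\sum_j\sH_{ij}d_j$. It also gives
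\[
\nabla_1\sH_{22}-\nabla_2\sH_{12}=\Tr\big(G_{12}\tilde G_{22}(\tilde G-G)_{21}\big)-\Tr\big((\tilde G-G)_{12}G_{22}\tilde G_{21}\big)=d_1\mathcal T .
\]
Consequently $d_1\mathcal De^\Phi=\nabla_1(\sH_{22}e^\Phi)-\nabla_2(\sH_{12}e^\Phi)$, and the same holds with the indices exchanged. Now differentiate (\ref{first}), using $\partial_\mu\mathcal D=2\sH_{12}$ and $\partial_\mu\Phi=-d_1\eta_2-d_2\xi_1$. After integration by parts, $-\cE''$ equals
\[
\big\langle\big[2\xi_1\eta_2\sH_{12}+(\eta_2^2\sH_{22}-2\xi_1\eta_2\sH_{12})+(\xi_1^2\sH_{11}-2\xi_1\eta_2\sH_{12})\big]e^\Phi\big\rangle=-\langle ae^\Phi\rangle .
\]
\eop

\section{Uniform estimates of the integrand}\label{est}

From now on, the constants implied by $O(\cdot)$ are absolute unless otherwise stated. Put $\nu(u)=\nu_1e^u+\nu_2e^{-u}$, $S_u=e^{-uJ}S$ and
\[
B_u=e^{-uJ/2}Be^{-uJ/2}=B-S+S_u,\qquad \hat G(\rho,u)=(B_u+\rho)^{-1}=e^{uJ/2}G(z)e^{uJ/2}.
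\]
Let $v(\rho,u)=V(z)$ and $v_1(\rho,u)=v(\rho,u)-v(\rho,0)$. Then $\psi(u)=v(1,u)$ and, up to an additive constant,
\[
v=u\Tr J+\log\det(B_u+\rho)+\rho\nu(u)-\mu\rho^2 .
\]
We have $v_u=\rho\Tr J\hat G+\rho\nu'$ and $\partial_u\hat G=\hat GJS_u\hat G$. For $u$ real and $\rho>0$, we also have $J\hat GJ=\hat G^*$ and $\re\hat G=\hat G^*(S_u+\rho)\hat G$. Hence
\[
v_{uu}=\rho\big(\|S_u^{1/2}\hat G\|_2^2+\nu(u)\big),\qquad
\cM:=\rho v_\rho-\rho^2v_{\rho\rho}=v_{uu}+2\rho^2\|\re\hat G\|_2^2 .
\]
At $(\rho,u)=(1,0)$ these two quantities equal $\Lambda$ and $M$.

Let $u$ be real, $\rho_0>0$ and $\re\rho>0$. The commuting matrices $\hat G(\rho,u)$ and $\hat G(\rho_0,u)$ differ by a factor of norm at most $1+|\rho-\rho_0|/\re\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{harnack}
\max\big(\|\partial_u\hat G(\rho,u)\|_1,\ |v_{u\rho}(\rho,u)|\big)\le\Big(1+\frac{|\rho-\rho_0|}{\re\rho}\Big)^2\frac{v_{uu}(\rho_0,u)}{\rho_0}.
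\end{equation}
Integrating this with $\rho_0=1$ gives
\begin{equation}\label{v1}
|v_1(\rho,u)-\psi(u)|\le C|\psi'(u)|\,|\rho-1|\qquad(u\in\RR,\ \rho\in\mathcal S).
\end{equation}

\begin{lem}\label{rad}
For $u$ real and $\rho>0$, there is a probability measure $\varpi$ on $[0,1]$ such that
\[
v(\rho\sqrt{1+\zeta},u)=v+\tfrac12\rho v_\rho\,\zeta-\frac\cM8\int\frac{\zeta^2}{1+q\zeta}\,d\varpi(q),\qquad\zeta\notin(-\infty,-1],
\]
where $v$, $v_\rho$ and $\cM$ are evaluated at $(\rho,u)$. Moreover $|\rho\,\partial_\rho\cM|\le4\cM$.
\end{lem}

\pf The eigenvalues $b_l$ of $B_u$ have $\re b_l\ge0$ and are stable under conjugation. Up to a constant, the function $f(s)=v(\sqrt s,u)+\mu s$ equals
\[
\tfrac12\sum_l\log\big(s+2\sqrt s\re b_l+|b_l|^2\big)+\sqrt s\,\nu(u).
\]
It maps the upper half-plane into itself, and it is analytic and real on $(0,\infty)$. Nevanlinna's representation gives $f''(s)=-2\int_{[0,\infty)}(s+y)^{-3}dm(y)$ with a positive measure $m$. Thus, at $s=\rho^2$,
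\[
\cM=-4s^2f''(s)=8\int\frac{s^2\,dm(y)}{(s+y)^3}.
\]
This proves the last assertion. The first is Taylor's formula for $f$, with $q=s/(s+y)$. \eop

For $\zeta\in\cW$, the argument of $\zeta^2/(1+q\zeta)$ is within $\pi/3$ of $\pi$. Therefore
\begin{equation}\label{wedge}
\re\frac{\zeta^2}{1+q\zeta}\le-\frac{|\zeta|^2}{2(1+|\zeta|)}\qquad(\zeta\in\cW).
\end{equation}
At the point $(1,0)$, Lemma \ref{rad} then gives
\begin{equation}\label{v0}
v(\rho,0)\le-\tfrac18M(\rho-1)^2\quad(\rho>0),\qquad \re v(\trho,0)\ge cM|\trho-1|^2\quad(\tz\in\cW).
\end{equation}

To treat complex $u$, we introduce, for $\re\rho>0$,
\[
G_\rho=(B+\rho)^{-1},\qquad U(\rho)=J(1-2S^{1/2}G_\rho S^{1/2}),\qquad Y=\cosh\tfrac u2+\sinh\tfrac u2\,U(\rho).
\]
Since $1-U^*U=4(\re\rho)S^{1/2}G_\rho^*G_\rho S^{1/2}$, the matrix $U$ is a contraction. It is Hermitian for real $\rho$. Sylvester's and Woodbury's identities give
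\begin{equation}\label{wood}
e^{v_1}=e^{u\Tr J/2+\rho(\nu(u)-\nu(0))}\det Y,\qquad
\hat G(\rho,u)=G_\rho+2\sinh\tfrac u2\ G_\rho S^{1/2}Y^{-1}JS^{1/2}G_\rho .
\end{equation}
The matrices $G_\rho S^{1/2}$ and $S^{1/2}G_\rho$ have spectral norm at most $(\re\rho)^{-1/2}$. For $|\rho-1|\le1/2$ their $2$-norms are at most $2\sqrt\Lambda$, so that
\begin{equation}\label{Ulip}
\|U(\rho)-U(1)\|_1\le C\Lambda|\rho-1| .
\end{equation}

\begin{lem}\label{ang}
{\rm(a)} We have $e^{\psi(u)}=\E e^{uL}$, where $L+n$ is a sum of $N+n$ Bernoulli variables, plus a Poisson variable of mean $\nu_1$, minus a Poisson variable of mean $\nu_2$, all independent. For real $u$,
\[
-\tfrac12\le(\log\psi'')''\le1,\quad |\psi'''|\le\psi'',\quad \psi\ge c\Lambda\min(u^2,|u|),\quad|\psi'|\le\Lambda|u|+\psi .
\]
{\rm(b)} For complex $\rho,u$ with $|\rho-1|\le1/2$ and $|u|\le1/2$, we have $|v_1|\le C\Lambda$ and $\|Y^{-1}\|\le2$.

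\noindent{\rm(c)} Let $u=i\theta$ with $|\theta|\le\pi$. Then $|e^{v_1}|(1+\|Y^{-1}\|)$ is at most $3$ for $\rho>0$. For complex $\rho$ with $|\rho-1|\le1/2$, it is at most $3\exp(-c\Lambda\theta^2+C\Lambda|\theta||\rho-1|)$.
\end{lem}

\pf (a) The first assertion is (\ref{wood}) at $\rho=1$. The Bernoulli parameters are $(1+\gamma_l)/2$, where the $\gamma_l$ are the eigenvalues of $U(1)$. Thus
\begin{equation}\label{psi2}
\psi''=\nu_1e^u+\nu_2e^{-u}+\sum_l\frac{1-\gamma_l^2}{4(\cosh\frac u2+\gamma_l\sinh\frac u2)^2}.
\end{equation}
Each nonzero summand $f$ satisfies $|f'|\le f$ and $f''\le f$, and $e^{u^2/4}f$ is log-convex. These properties pass to sums, which gives the first two bounds. They imply $\Lambda e^{-|u|}\le\psi''\le\Lambda+|\psi'|$, and the last two bounds follow by integration.

(b) We have $\|Y-1\|<1/2$, also when $U(\rho)$ is replaced by any other contraction. So (\ref{wood}) and (\ref{Ulip}) give $v_1-\psi=O(\Lambda)$. By (\ref{psi2}), $\psi=O(\Lambda)$.

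(c) Apply $\log s\le(s^2-1)/2$ to all the singular values of $Y$, and then to all but the smallest. This gives
\[
|\det Y|(1+\|Y^{-1}\|)\le3\exp\big(\tfrac12\Tr(Y^*Y-1)\big).
\]
The exponent $\frac12\Tr(Y^*Y-1)+\re[\rho(\nu(i\theta)-\nu(0))]$ is nonpositive for $\rho>0$. At $\rho=1$ it equals $-\Lambda(1-\cos\theta)$. By (\ref{Ulip}), it differs from this value by $O(\Lambda|\theta||\rho-1|)$. \eop

For $\rho>0$ we combine (\ref{v0}) with (c). When $|\rho-1|\le1/2$, we take a geometric mean of the two bounds in (c), with a small weight on the second. Since $\Lambda\le M$, we obtain
\begin{equation}\label{ferm}
|e^{v(\rho,i\theta)}|(1+\|Y^{-1}\|)\le Ce^{-c\Lambda\theta^2-cM(\rho-1)^2}\qquad(\rho>0).
\end{equation}

We turn to the amplitude. Put $\beta=t_{11}-t_{22}=\Tr JWW^*$. Since $\beta=\nu_2-\nu_1-\Tr J(\re W-WW^*)$, formula (\ref{LM}) gives
\begin{equation}\label{hess}
|\beta|\le\Lambda,\qquad \sH_{ij}(1,1)=M/4+O(\Lambda).
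\end{equation}
Also $\|W\|_4^4\le\|\re W\|_2^2\le M/2$. Every $t_{ijk}$ contains a diagonal block of $W$. Therefore H\"older's inequality gives
\begin{equation}\label{t34}
t_{ijk}=O(M),\qquad t_{ijkl}=O(M).
\end{equation}

\begin{lem}\label{amp}
{\rm(a)} Let $u=i\theta$, $\tu\in\RR$, $\re\rho>0$ and $|\arg\trho|\le\pi/3$. With $Y=Y(\rho,u)$,
\[
|a|\le C\big(M+|\psi'(\tu)|\big)e^{|\tu|}(1+\|Y^{-1}\|)\frac{(1+|\rho|)^6}{\re\rho}\big(|\trho|+|\trho|^{-1}\big)^6 .
\]
If $\rho=\trho=1$, then
\[
a=\tfrac M2\big(1-\cosh(u+\tu)\big)+O\big((\Lambda+|\psi'(\tu)|)e^{|\tu|}(1+\|Y^{-1}\|)\big).
\]
{\rm(b)} For complex $\rho-1,\trho-1,u,\tu$ of modulus at most $1/2$, we have $a=O(M)$. If $\rho=\trho=1$, the last formula holds with error $O(\Lambda)$.
\end{lem}

\pf We have $G(z)=W-W(\xi-\xi G(z)\xi)W$ and $\|G(z)\|_4\le\|W\|_4(1+\|\xi\|\|G(z)\|)$. Substitute this expression for both resolvents. By (\ref{hess}), (\ref{t34}) and H\"older's inequality,
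\begin{equation}\label{Hb}
|\sH_{ij}(z,w)|\le CM(1+\|z\|)^3(1+\|G(z)\|)(1+\|w\|)^3(1+\|G(w)\|).
\end{equation}
Define $\hat\sH_{ij}$ like $\sH_{ij}$, with $\hat G(\rho,u)$ and $\hat G(\trho,\tu)$ in place of the resolvents. Then
\[
a=2\xi_1\eta_2\,\hat\sH_{12}-\xi_1^2e^{-u-\tu}\,\hat\sH_{11}-\eta_2^2e^{u+\tu}\,\hat\sH_{22}.
\]
The three coefficients are $O(e^{|\tu|}(1+|\rho|)^2(1+|\trho|)^2)$. For $\rho=\trho=1$ their sum, with signs, is $2(1-\cosh(u+\tu))$.

By (\ref{harnack}), $\|\hat G(\trho,\tu)-\hat G(\trho,0)\|_1\le(1+|\trho-1|/\re\trho)^2|\psi'(\tu)|$. By (\ref{wood}), $\|\hat G(\rho,u)\|\le C(1+\|Y^{-1}\|)/\re\rho$. Together with (\ref{Hb}) at $\tu=0$, these two bounds prove the first assertion. The second follows from (\ref{hess}), because (\ref{wood}) also gives $\|\hat G(1,u)-W\|_1\le C\Lambda\|Y^{-1}\|$. For (b), use (\ref{wood}) and Lemma \ref{ang}(b) in both variables. \eop

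Write $\bz=(\zeta,\tz)$ and $\bu=(u,\tu)$, with the supremum norm. We need the following form of Laplace's method.

\begin{lem}\label{lap}
Fix $C_0$, and let $\epsilon>0$ be a constant which is small in terms of $C_0$. Let $1\le\lambda\le\sqrt M$. Suppose that $b$ and $f$ are holomorphic for $|\bz|\le2\epsilon/\lambda$, with $|b|\le b_0$ and $|f|\le C_0M\lambda|\bz|^3$. Then, on $\RR\times\cW$,
\[
\frac1{4\pi^2i}\iint_{|\bz|\le\epsilon/\lambda}b\,e^{f-M(\zeta^2-\tz^2)/8}\,d\zeta\,d\tz=\frac2{\pi M}\Big(b(0)+O_{C_0,\epsilon}\big(b_0\lambda^2/M\big)\Big).
\]
\end{lem}

\pf By Cauchy's estimates, $be^f$ is the sum of $b(0)$, a linear form, a cubic form and an error $O(b_0(\lambda|\bz|+M\lambda|\bz|^3)^2e^{|f|})$. The Gaussian factor is at most $e^{-M|\bz|^2/16}$, and it absorbs $e^{|f|}$. Extend the three polynomial terms to all of $\RR\times\cW$, at a cost $O(b_0M^{-1}e^{-cM/\lambda^2})$. Then rotate $\cW$ to the imaginary axis. The odd terms vanish. \eop

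For $u=i\theta$ and $\tu$ real, define
\[
\Psi(\bu)=\frac1{4\pi^2i}\int_{-1}^\infty\!\int_\cW ae^\Phi\,d\tz\,d\zeta,\qquad
\Psi^0(\bu)=\frac{1-\cosh(u+\tu)}\pi\,e^{\psi(u)-\psi(\tu)},
\]
\[
\lambda=1+\Lambda+|\psi'(\tu)|,\qquad\omega=\exp\big(-c\Lambda\theta^2-\psi(\tu)/2+|\tu|\big).
\]
For $M\ge1$, Lemma \ref{amp}, (\ref{v1}), (\ref{v0}) and (\ref{ferm}) give, on the whole contour,
\begin{equation}\label{point}
|ae^\Phi|\le C\big(M+|\psi'(\tu)|\big)\frac\omega\rho\exp\Big(-cM\big(|\rho-1|^2+|\trho-1|^2\big)+\frac{C\psi'(\tu)^2}M\Big).
\end{equation}

\begin{lem}\label{glob}
If $M\ge C$, then $|\Psi|\le C\lambda\omega$ and $|\Psi-\Psi^0|\le C\lambda^3\omega/M$.
\end{lem}

\pf For real $u$, the function $s\mapsto v(\sqrt s,u)$ is strictly concave. It has infinite slope at $0$ and tends to $-\infty$ at infinity. Let $e^{2y(u)}$ be its maximizer and $\psi_*(u)\ge\psi(u)$ its maximum. Then $y(0)=\psi_*(0)=\psi_*'(0)=0$, and $\psi_*''\ge v_{uu}$ along the curve $\rho=e^{y(u)}$.

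By (\ref{harnack}) and Cauchy's estimate, $|\rho v_{u\rho}|+|\partial_u\cM|\le Cv_{uu}$. Along the curve we have $y'=\rho v_{u\rho}/\cM$. With Lemma \ref{rad} and $v_{uu}\le\cM$, this gives
\[
\cM|y'|+\Big|\frac{d\cM}{du}\Big|\le C\min(\psi_*'',\cM).
\]
As long as $|\psi_*'|\le cM$ with $c$ small, it follows that $|\cM-M|\le M/2$ and $|y|\le1$. Beyond this interval, $y$ and $\log\cM$ have bounded derivatives, whereas $|\psi_*'|\ge cM$. Thus, for all $u$,
\[
|y|+|\log(\cM/M)|\le C(1+\psi_*/M).
\]

For fixed $\tu$, we move the contour of $\trho^2$ from $1+\cW$ to $e^{2y(\tu)}(1+\cW)$. By Lemma \ref{rad} and (\ref{wedge}), on the new contour
\[
\int\big(|\trho|+|\trho|^{-1}\big)^6|e^{-v(\trho,\tu)}|\,|d\tz|\le CM^{-1/2}e^{-\psi_*+C\psi_*/M}\le CM^{-1/2}e^{-\psi(\tu)/2}.
\]
By (\ref{ferm}), the integral in $d\zeta=2\rho\,d\rho$ contributes a factor $CM^{-1/2}e^{-c\Lambda\theta^2}$. Lemma \ref{amp}(a) now gives the first bound.

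If $\lambda^2>M$, the second bound follows from the first, since $|\Psi^0|\le C\omega$. Otherwise, apply Lemma \ref{lap} with $b=ae^{v_1(\rho,u)-v_1(\trho,\tu)}$. The hypothesis on $f$ follows from Lemma \ref{rad}. By (\ref{v1}), Lemma \ref{ang}(c) and Lemma \ref{amp}(a), we may take $b_0=CM\omega$, and $2b(0)/(\pi M)=\Psi^0+O(\lambda\omega/M)$. By (\ref{point}), the region $|\bz|>\epsilon/\lambda$ contributes $O(\omega e^{-cM/\lambda^2})$. \eop

\section{Proofs of the two theorems}\label{proofs}

\subsection{Proof of Theorem \ref{T1}}

\emph{Localization.} Let $\sx=(\bz,\bu)$ range over the cone $\mathcal K=\RR\times\cW\times i\RR\times\RR$, with the measure used in $\langle\cdot\rangle$. Put $q(\sx)=M|\bz|^2+\Lambda|\bu|^2$. The quadratic part of $v$ is
\[
-\tfrac M8\zeta^2-\tfrac\beta2\zeta u+\tfrac\Lambda2u^2 .
\]
On $\RR\times i\RR$ its real part is $-\frac M8|\zeta|^2-\frac\Lambda2|u|^2$. On $\cW\times\RR$ its real part is at least $\frac M{64}|\zeta|^2+\frac\Lambda6u^2$, because $|\beta|\le\Lambda\le M$. So the quadratic part $\Phi_2$ of $\Phi$ satisfies $\re\Phi_2\le-cq$ on $\mathcal K$. By Lemmas \ref{rad} and \ref{ang}(b), $|\Phi-\Phi_2|\le C|\sx|q(\sx)$ in a fixed complex polydisc. Hence there is an absolute $r>0$ such that
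\begin{equation}\label{F}
F(h,\sx):=a(h\sx)\,e^{\Phi(h\sx)/h^2}=\sum_{j\geq0}h^jF_j(\sx)\quad\text{satisfies}\quad|F|\le CMe^{-cq}
\end{equation}
for all $\sx\in\mathcal K$ and all complex $h$ with $|h\sx|\le r$.

Let $\Omega=\{|\bz|\le r/2,\ |\bu|\le r'\}$, where $r'\le r/4$ is a small absolute constant. For $|\bu|\le r'$ we have $|\psi'(\tu)|\le2\Lambda r'$. By (\ref{point}), the region $|\bu|\le r'$, $|\bz|>r/2$ then contributes $O(e^{-cM})$ to $\langle ae^\Phi\rangle$. By Lemma \ref{ang}(a), for $\Lambda\ge C$,
\begin{equation}\label{tail}
\iint_{|\bu|>r'}\lambda^3\omega\,d\theta\,d\tu\le Ce^{-c\Lambda}.
\end{equation}
By Lemma \ref{glob}, the complement of $\Omega$ therefore contributes $O(e^{-c\Lambda})$.

\emph{Expansion.} Cauchy's estimate in (\ref{F}) gives $|F_j|\le CM(|\sx|/r)^je^{-cq}$. Inside $\Omega$ we sum these bounds over $j\ge m$. Outside $\Omega$, where $|\sx|>r'$, we sum them over $j<m$. In both cases
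\begin{equation}\label{rem}
\Big|\mathbf 1_\Omega\,ae^\Phi-\sum_{j<m}F_j\Big|\le CM(|\sx|/r')^me^{-cq}.
\end{equation}
For $m\ge1$ we have $\int_{\mathcal K}|\sx|^me^{-cq}|d\sx|\le(M\Lambda)^{-1}(Cm/\Lambda)^{m/2}$. Put $c_j=\int_{\mathcal K}F_j$. By Proposition \ref{integral},
\begin{equation}\label{exp}
\Big|\cE''-\sum_{j<m}c_j\Big|\le\frac1\Lambda\Big(\frac{Cm}\Lambda\Big)^{m/2}\quad(m\ge1),\qquad |c_4|\le C\Lambda^{-3}.
\end{equation}
The term $O(e^{-c\Lambda})$ has been absorbed in the right side, uniformly in $m$.

\emph{Identification of the coefficients.} Each $F_j$ is $e^{\Phi_2}$ times a polynomial in $(\sx,\mu)$. Rotate $\cW$ to the imaginary axis. The Gaussian integrals in $(\zeta,u)$ and in $(\tz,\tu)$ then have the same determinant. Hence $c_j$ is a rational function of $\mu$.

Consider the admissible pair $(W\otimes1_k,k\mu)$. Its functions $a$ and $\Phi$, and its traces $t_{i_1\dots i_d}$, are those of $(W,\mu)$ multiplied by $k$. So $c_j$ is multiplied by $k^{-1-j/2}$. By Euler's formula $I_g$ is multiplied by $k^{1-2g}$, and so $I_g''$ is multiplied by $k^{-1-2g}$.

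Put $\hat c_{4g}=I_g''$ for $g\ge1$, and $\hat c_j=0$ for all other $j$. Fix $W$, $k$ and $m$, and let $\mu\to\infty$. Proposition \ref{wick} and (\ref{exp}) give
\[
\sum_{j<m}k^{-j/2}(c_j-\hat c_j)=O_{W,k,m}(\mu^{-m/2}).
\]
For $k=1,\dots,m$ this is a Vandermonde system. Since $m$ is arbitrary, each rational function $c_j-\hat c_j$ vanishes to infinite order at $\mu=\infty$. Thus $c_j=\hat c_j$.

\emph{Conclusion.} By Proposition \ref{wick}, $\cE(\mu)=\int_0^\infty\tau\,\cE''(\mu+\tau)\,d\tau$, and the same holds for each $I_g$. We apply (\ref{exp}) with $m=4p$ to $(W,\mu+\tau)$ and obtain
\[
\Big|\cE-\sum_{g<p}I_g\Big|\le(Cp)^{2p}\int_0^\infty\frac{\tau\,d\tau}{(\Lambda+2\tau)^{2p+1}}=\frac{(Cp)^{2p}}{8p(2p-1)\Lambda^{2p-1}} .
\]
\eop

\subsection{The first correction}

\begin{prop}\label{P1}
For every admissible pair,
\[
I_1=\cB_1+O(1/M),\qquad\text{where}\quad \cB_1=\frac{2+(\log\psi'')''(0)}{24\Lambda}\in\Big[\frac1{16\Lambda},\frac1{8\Lambda}\Big].
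\]
\end{prop}

\pf The range of $\cB_1$ comes from Lemma \ref{ang}(a). Regard the $t$'s and $\sH$ as multilinear forms on the span of $E_1$ and $E_2$. We use the index $0$ for the identity matrix and the index $J$ for $J$. Then $\sH_{00}=M$, $\sH_{0J}=\beta$ and $\sH_{JJ}=-\Lambda$. Since $JWJ=W^*$,
\begin{align*}
t_{0JJ}&=\Tr W(WW^*),& t_{0J0J}&=\Tr(W^*W)(WW^*),\\
t_{00J}&=\Tr JW(WW^*),& t_{0JJJ}&=\Tr J(WW^*)^2 .
\end{align*}
By (\ref{LM}), each product in parentheses is within $\Lambda$ of $\re W$ in trace norm. So the first two traces are $M/2+O(\Lambda)$, and the last two are $\beta+O(\Lambda)=O(\Lambda)$. Substituting $\xi=\cosh u-1+J\sinh u$ in the Taylor series of $V$ gives
\[
\psi'''(0)=2t_{JJJ}-3\beta,\qquad\psi''''(0)=-3M+4\Lambda+12t_{0JJ}-6t_{JJJJ}.
\]
Both quantities are $O(\Lambda)$, by (\ref{psi2}).

Now use the index $*$ for $J-\beta/M$. In the basis indexed by $0$ and $*$, we have $\sC=\operatorname{diag}(1/M,-1/\Lambda_*)$, where $\Lambda_*=\Lambda+\beta^2/M$. The preceding estimates and (\ref{t34}) give $t_{00*}=O(\Lambda)$ and $t_{0*0*}=M/2+O(\Lambda)$. Up to errors $O(\Lambda^2/M)$, they also give
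\[
t_{0**}=t_{0JJ},\qquad t_{***}=\tfrac12\psi'''(0),\qquad t_{****}=t_{JJJJ},\qquad \frac{t_{0JJ}^2}{2M}=\frac{t_{0JJ}}2-\frac M8 .
\]
Hence, up to errors $O(1/M)$, formula (\ref{I1}) equals
\[
\frac1{\Lambda_*^2}\Big(\frac{t_{0**}^2}{2M}-\frac{t_{****}}4\Big)-\frac{t_{***}^2}{6\Lambda_*^3}+\frac{t_{0*0*}}{2M\Lambda_*}
=\frac1{\Lambda^2}\Big(\frac{\psi''''(0)}{24}-\frac\Lambda6\Big)-\frac{\psi'''(0)^2}{24\Lambda^3}+\frac1{4\Lambda}=\cB_1 .
\]
\eop

The second assertion of Theorem \ref{T2} follows from Proposition \ref{P1} and Theorem \ref{T1} with $p=2$.

\subsection{Proof of the first assertion of Theorem \ref{T2}}

\emph{The second derivative of $\cB$.} For $\re x>0$ we have $1/(4\sinh^2\frac x2)=\sum_{j\ge1}je^{-jx}$. Therefore
\[
\cB=\frac12-\frac1{8\pi}\int_\RR d\tu\int_{-\pi}^\pi\frac{e^{\psi(i\theta)-\psi(\tu)}}{\sinh^2((\tu-i\theta)/2)}\,d\theta .
\]
Each derivative in $\mu$ multiplies the integrand by $4\sinh\frac{u+\tu}2\sinh\frac{u-\tu}2$. Hence $\cB''=\iint\Psi^0\,d\theta\,d\tu$.

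As $\mu\to\infty$, the moment generating function of $L/\sqrt\Lambda$ converges to that of a standard normal variable $Z$. Put $u=x/\sqrt\Lambda$ in the definition of $\cB$. For large $\mu$ the integrand is dominated by $e^{-cx^2}$, and the integral tends to $2\int_0^\infty\E(Z+x)_-\,dx=1/2$. Thus $\cB\to0$.

\emph{The case of large $\Lambda$.} Let $\Lambda\ge\Lambda_0$, a large absolute constant, and put $d=|\bu|+\Lambda^{-1/2}$. For complex $|h|\le r/d$, let
\[
\Psi_h=\frac1{4\pi^2i}\iint_{|\bz|\le d}F(h,\sx)\,d\zeta\,d\tz,\qquad
\Psi_h^0=\frac{1-\cosh(hu+h\tu)}\pi\,e^{(\psi(hu)-\psi(h\tu))/h^2}.
\]
Both are holomorphic in $h$. We claim that
\begin{equation}\label{cmp}
|\Psi_h-\Psi^0_h|\le C\frac\Lambda Me^{-c\Lambda|\bu|^2}.
\end{equation}
Powers of $\Lambda d^2$ can be absorbed in the exponential. If $(\Lambda d)^2>M$, the claim thus holds because each term is $O(e^{-c\Lambda|\bu|^2})$.

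Otherwise we apply Lemma \ref{lap} with $\Lambda d$ in the role of $\lambda$; note that $\Lambda d\ge1/d\ge|h|$. We take for $b$ the product of $a$ and of the two factors of $F$ which come from $v_1$. The function $v_1-\psi$ vanishes when $\zeta=0$ and when $u=0$. By Lemma \ref{ang}(b), it is therefore $O(\Lambda|\zeta||u|)$. So we may take $b_0=CMe^{-c\Lambda|\bu|^2}$. Lemma \ref{rad} gives the hypothesis on $f$, Lemma \ref{amp}(b) gives $b(0)$, and (\ref{F}) controls the region $|\bz|>\epsilon/(\Lambda d)$. This proves (\ref{cmp}).

Let $c_j^0$ be the integral over $(\theta,\tu)\in\RR^2$ of the coefficient $[h^j]\Psi_h^0$. For $j\le8$, the integral of $M|\sx|^je^{-cq}$ over $|\bz|>d$ is $O(\Lambda^{-1-j/2}e^{-cM/\Lambda})$. With (\ref{cmp}), this gives
\begin{equation}\label{cj}
|c_j-c_j^0|\le C\Lambda^{-j/2}/M\qquad(j<8).
\end{equation}
The same remark applies to (\ref{rem}) with $m=8$. On $|\bu|>r'$ we use the second bound of Lemma \ref{glob} and (\ref{tail}). With $\Delta_h=\Psi_h-\Psi_h^0$, we get
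\[
\cE''-\cB''-\sum_{j<8}(c_j-c_j^0)=\iint_{\RR^2}\Big(\mathbf 1_{|\bu|\le r'}\Delta_1-\sum_{j<8}[h^j]\Delta_h\Big)d\theta\,d\tu+O\Big(\frac1{\Lambda^4M}\Big).
\]
For $|\bu|\le r'$ we have $d\le r/2$. As in (\ref{rem}), Cauchy's estimate and (\ref{cmp}) bound the last integrand by $Cd^8(\Lambda/M)e^{-c\Lambda|\bu|^2}$. The whole right side is therefore $O(\Lambda^{-4}/M)$.

To identify $c_j^0$, consider the admissible pair $(W\oplus1_{2k},\mu+k)$, with $k$ new coordinates in each block. It has the same $\psi$, $\Lambda$ and $c_j^0$, while $M$ becomes $M+4k$. Let $k\to\infty$ in (\ref{cj}). We find that $c_j^0=0$ for $j<8$, $j\ne4$, and that $c_4^0=\lim I_1''=O(\Lambda^{-3})$. By dominated convergence and Proposition \ref{P1}, $\int_0^\infty\tau c_4^0(\mu+\tau)\,d\tau=\cB_1$.

In particular $\cB''=O(\Lambda^{-3})$. Since $\cB\to0$ as $\mu\to\infty$, we may integrate against $\tau\,d\tau$ as before. This gives
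\[
\cE-\cB=I_1-\cB_1+O(\Lambda^{-2}/M)=O(1/M).
\]

\emph{The case $\Lambda<\Lambda_0$.} Put $\Delta(\tau)=(\cE-\cB)(\mu+\tau)$. By the previous case, $\Delta(\Lambda_0)$ and $\Delta(2\Lambda_0)$ are $O(1/M)$. For $0<\tau\le2\Lambda_0$, the pair $(W,\mu+\tau)$ has $\psi\ge2\tau(\cosh\tu-1)$ and $\lambda\le C(1+|\tu|+\psi)$. By Lemma \ref{glob},
\[
|\Delta''(\tau)|\le\frac CM\int_\RR e^{3|\tu|/2-\tau(\cosh\tu-1)/2}\,d\tu\le\frac C{M\tau^{3/2}} .
\]
Hence $\Delta'(\Lambda_0)=O(1/M)$, and
\[
\Delta(0)=\Delta(\Lambda_0)-\Lambda_0\Delta'(\Lambda_0)+\int_0^{\Lambda_0}\tau\Delta''(\tau)\,d\tau=O(1/M).
\]
\eop

\section{Comparison with the i.i.d.\ Rayleigh channel}\label{iid}

Let $A=0$, and let $R$, $T$ and $Q$ be identity matrices. Then $W=1$, and $\mu>\max(N,n)$ solves $(\mu-N)(\mu-n)=n\sigma^2\mu$. We use Binet's formula
\[
\varphi(x):=x\Big(\log x-\frac{\Gamma'(x)}{\Gamma(x)}\Big)-\frac12=\int_0^\infty\frac{2\,(s/x)\,ds}{(1+s^2/x^2)(e^{2\pi s}-1)}
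\]
and, for $N\ge n$, the Wishart identity $\E\log\det X^*X=\sum_{j=N-n+1}^N\Gamma'(j)/\Gamma(j)$.

\medskip\noindent{\bf Theorem \ref{T1} is optimal for every $p$.} Let $N=n+\ell$ with $\ell\ge1$, and let $\sigma\to0$. Then $\mu\to N$ and $\Lambda\to\ell$, and the Wishart identity gives $I-\overline I\to\varphi(\ell)-\varphi(N)$. Applying Theorem \ref{T1} to the dimensions $(kN,kn)$ with $k\to\infty$ shows that the limit of $I_g$ is the term of degree $1-2g$ in the asymptotic series of this expression. As $N\to\infty$, the absolute value of the remainder in Theorem \ref{T1} thus tends to
\[
\int_0^\infty\frac{2\,(s/\ell)^{2p-1}\,ds}{(1+s^2/\ell^2)(e^{2\pi s}-1)}\ \ge\ \Big(\frac{cp}\ell\Big)^{2p-1}.
\]
The inequality follows by keeping only $p\le s\le p+1$.

\medskip\noindent{\bf Theorem \ref{T2} is optimal.} Let $N=n$ and $\sigma\to0$. Then $M\to4n$ and $\Lambda\to0$. The integral in the definition of $\cB$ is at most $\E|L|\le\sqrt\Lambda$, so $\cB\to1/2$. The Wishart identity gives $I-\overline I\to\frac12-\varphi(n)$, and $\varphi(n)\sim1/(12n)$. The order $1/M$ is therefore attained.

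\medskip\noindent{\bf The range of noise levels.} For $N=n$ and small $\sigma$, we have $\Lambda\sim2n\sigma$. Theorem \ref{T1} gives a vanishing error as soon as $n\sigma\to\infty$. If $n\to\infty$ and $n\sigma\to0$, Theorem \ref{T2} gives $I-\overline I\to1/2$. Finally, for $N=n$, formula (\ref{I1}) reduces to
\[
I_1=\frac1{12n}\Big[\frac{1+6\sigma^{-2}+6\sigma^{-4}}{(1+4\sigma^{-2})^{3/2}}-1\Big],
\]
which is the correction found in \cite{CM}.

\section{Conclusion}

The accuracy of the large system approximant of a bi-correlated Rician channel is controlled by two effective dimensions, both computed from the solution of the canonical equations. The first, $\Lambda$, governs an expansion whose best truncation is exponentially accurate. The second, $M$, governs a corrected approximant which remains valid when the noise vanishes. Both bounds are optimal up to absolute constants, which we have not evaluated. The theorems give no information when $M$ itself is small. This happens, for instance, for a square channel with a dominant full rank line of sight component and a vanishing noise level.

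\end{document}
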